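\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\BP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\epsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]

\title[Invariant divisors and Riccati solutions]{Invariant divisors and Riccati solutions of Painlev\'e systems of arbitrary order}
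\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the invariant divisors, in the sense of Umemura, of Painlev\'e systems of arbitrary order whose autonomous limit is a conical integrable system. The space of initial conditions admits an algebraic contraction of exactly its complete curves, and the system is of Riccati type along the fibers. We prove that the invariant divisors, over any differential field, are precisely the exceptional divisors of this contraction. They correspond to the simple roots of the subsystem of an affine root system on which the period of the symplectic form vanishes. The results apply to the Garnier and Schlesinger systems in every rank and genus, for all exponents and along every non-isotrivial algebraic curve of times.
\end{abstract}

\maketitle

\section{Introduction}

The space of initial conditions of a Painlev\'e equation is the complement $S-Y$ of an anti-canonical divisor on a rational surface (\cite{Sak}, \cite{STT}). Saito and Terajima \cite{ST} showed that the Riccati solutions correspond to the $(-2)$-curves on $S-Y$, and they classified the configurations of these curves.

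Umemura's method for finding classical solutions is of a different nature. One writes the equation as a derivation $v$ and looks for all {\em invariant divisors}: hypersurfaces $\{P=0\}$ with $v(P)=QP$, whose coefficients may lie in an arbitrary differential field. For the equations of order two this was done one equation at a time (e.g., \cite{U}, \cite{NO}, \cite{UW}, \cite{W}). It was suggested in \cite{ST} that the two approaches should be essentially equivalent.

Less is known in higher order. Inaba, Iwasaki and Saito \cite{IIS} and Inaba \cite{In} constructed the spaces of initial conditions of the Garnier and Schlesinger systems, and proved that the Riemann--Hilbert map is proper and bimeromorphic. Classical solutions and examples of invariant divisors of Garnier systems are studied in \cite{Maz} and \cite{Sas}, and algebraic functions on moduli spaces of connections in \cite{BIKS}. We know of no earlier determination of all invariant divisors in arbitrary rank.

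The purpose of this paper is to prove the equivalence of the two approaches in every order, and to carry out the classification. No Lax pair is assumed. We work with a symplectic variety $X$ of dimension $2n$ that degenerates by scaling to a conical integrable system $h:X_0\to\C^n$, in the way that connections degenerate to Higgs bundles \cite{Si1}. For a Painlev\'e system on such spaces (Definitions \ref{def:op} and \ref{def:ps}) we prove the following.

\begin{enumerate}
\item There is a projective birational morphism $\pi:X\to X^\flat$ that contracts exactly the complete curves of $X$. Along its fibers the system is a projectivized linear system (Theorem \ref{thm:contr}, Proposition \ref{prop:ric}).
\item Over any differential field, the invariant divisors are exactly the exceptional divisors of $\pi$ (Theorem \ref{thm:inv}).
\item The singular fibers of $h$ define an affine root system $R$. The invariant divisors correspond to a base of the finite root system $\{\alpha\in R\mid\int_\alpha\omega=0\}$ (Theorem \ref{thm:class}).
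\end{enumerate}

We do not classify the invariant subvarieties of higher codimension, among which are the algebraic solutions. We verify our hypotheses only for connections with regular singularities.

The paper is organized as follows.

In \S\ref{sec:ric} we construct $\pi$. The period of the symplectic form determines a divisor class which is trivial on all complete curves of $X$. We run the minimal model program for this class on the total space of the degeneration, and find that it only modifies $X_0$.

In \S\ref{sec:inv} we prove (2). As in Umemura's method, we begin with the leading term of an invariant divisor. His computation of the lower terms is replaced by bend and break and by a period argument.

In \S\ref{sec:class} we prove (3), by showing that the flops of \S\ref{sec:ric} act through the Weyl group of $R$. The reflections are modeled on those attached to exceptional divisors of compact symplectic manifolds by Druel \cite{Dr} and Markman \cite{Mar}. That general singular fibers of Lagrangian fibrations resemble Kodaira fibers is due to Hwang and Oguiso \cite{HO}.

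In \S\ref{sec:non} we deduce non-existence results.

In \S\ref{sec:ex} we treat isomonodromic deformations of rank $r$ with $m$ poles on curves of genus $g$. Apart from two small cases, $R$ consists of $m$ copies of $\tilde A_{r-1}$, and invariant divisors exist exactly for resonant exponents.

Appendix \ref{sec:app} contains two lemmas, on Lagrangian submanifolds and on big divisors.

\section{\bf Complete curves and Riccati solutions}\label{sec:ric}

\subsection{Okamoto--Painlev\'e spaces}

\begin{Definition}\label{def:op}
Let $\cX$ be a smooth complex quasi-projective variety of dimension $2n+1$ with a $\C^*$-action, and let $\e:\cX\to\C$ be a smooth morphism of weight $1$. Put $X_c=\e^{-1}(c)$. We call $X=X_1$ a {\em (conical) Okamoto--Painlev\'e space} if the following hold.
\begin{enumerate}
\item[(a)] The limit $\lim_{s\to0}s\cdot x$ exists for every $x\in\cX$, and $\e$ carries an algebraic relative symplectic form $\omega$ of weight $w>0$.
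\item[(b)] There is a flat projective equivariant morphism $h:X_0\to A=\C^n$ with connected fibers, the weights on $A$ being positive. Its general fiber $F$ is a Lagrangian abelian variety.
\item[(c)] A smooth compactification of $X_0$ is rationally connected, and the divisors of $X_0$ span a line in $H^2(F,\Q)$.
\end{enumerate}
We say that $X$ is {\em of non-fibered type} if a very general point of $X$ lies on no complete curve.
\end{Definition}

The action identifies $\cX-X_0$ with $X\times\C^*$. The variety $\cX$ is semiprojective with core $N=h^{-1}(0)$. We use two facts on such varieties \cite[\S\S1.2--1.3]{HRV}.

First, the restrictions $H^*(\cX,\Q)\to H^*(X_c,\Q)$ are isomorphisms of pure Hodge structures for all $c$. By purity, these groups are quotients of the cohomology of any smooth compactification. So (c) shows that $H^1(\cX,\Q)=0$ and that $H^2(\cX,\Q)$ is of type $(1,1)$. Hence
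\begin{equation}\label{eq:pic}
\Pic(\cX)\otimes\Q=H^2(\cX,\Q)=H^2(X_0,\Q)=H^2(X,\Q).
\end{equation}

Second, if $z$ is a coordinate of weight $1$ on $\C$, then
\[
\ov\cX=\bigl((\cX\times\C)-(N\times0)\bigr)/\C^*
\]
is a projective variety with quotient singularities. It is the union of $\cX$ and the prime divisor $\Delta=\{z=0\}$. The divisors $\ov X_c=\{\e=cz\}$ are linearly equivalent to $\Delta$. The map $(z,h)$ defines a morphism $\bar h$ from $\ov X_0$ to a weighted projective space of dimension $n$, and $\Delta|_{\ov X_0}=\bar h^*\cO(1)$. It follows that $\Delta$ is nef. Since $d\e\wedge\omega^n$ has no zeros, $K_{\ov\cX}$ is a multiple of $\Delta$. These two properties replace the numerical condition in the definition of an Okamoto--Painlev\'e pair.

Fix an ample divisor $L$ on $\ov\cX$. Define the {\em level} of $x\in H^2(\cX,\C)$ by
\[
x|_F=\lev(x)\,L|_F .
\]
Let $[\omega]\in H^2(\cX,\C)$ be the class which restricts to that of $\omega|_X$. By homogeneity, the class of $\omega|_{X_c}$ is $c^w[\omega]$.

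\begin{Lemma}\label{lem:lev}
If $X$ is of non-fibered type, then $\lev[\omega]\ne0$.
\end{Lemma}

\begin{proof}
Otherwise every smooth fiber $F$ deforms to the nearby $X_c$, by Lemma \ref{lem:lag}. The Hilbert scheme of $X_0$ is isomorphic to $A$ near $[F]$. So the relative Hilbert scheme of $\e$ is smooth over $\C$ at $[F]$, and its universal family is \'etale over $\cX$ along $F$. Then a general point of $X$ lies on a complete curve.
\end{proof}

\subsection{Painlev\'e systems}

Let $B$ be a smooth connected curve with a nowhere vanishing vector field $\partial$. Consider an algebraic family $\cX_B\to B$ of data as in Definition \ref{def:op}, all of non-fibered type. Let $v$ be a regular vector field on $X_B=\e^{-1}(1)$ lifting $\partial$. Extend it to $X_B\times\C^*$ by the product structure, and regard it as a rational vector field on $\cX_B$.

\begin{Definition}\label{def:ps}
We call $v$ a {\em Painlev\'e system of order $2n$} if it has a pole of some order $k\ge1$ along $\e=0$, and its {\em autonomous limit} $\Theta=(\e^kv)|_{\e=0}$ is tangent to the fibers of $h$.
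\end{Definition}

\begin{Remark}
The last condition is automatic if $v$ preserves $\omega$. Then $\iota_\Theta\omega$ is a closed form of positive weight. So it is the differential of a function on $X_0$, and this function comes from $A$.
\end{Remark}

Let $K$ be an algebraically closed differential field containing $(\C(B),\partial)$. Then $v$ acts on the structure sheaf of $X_K$ as a derivation extending that of $K$. An {\em invariant divisor} is a prime divisor of $X_K$ whose ideal is preserved by $v$. A {\em solution} is a point of $X_K$, with values in a differential extension of $K$, which is compatible with $v$.

Any finite collection of subvarieties of $\cX_K$ is defined over an algebraically closed field $K_0$ of finite transcendence degree over $\C(B)$. There is an isomorphism of fields $K_0\simeq\C$ which carries $\cX_{K_0}$ to a very general member of the family. So geometric statements proved over $\C$ apply to $\cX_K$. We use this without further comment.

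\subsection{Contraction of the complete curves}

From now on $X$ is of non-fibered type. Let $V_\omega\subset H^2(\cX,\Q)$ be the smallest subspace whose complexification contains $[\omega]$. By Lemma \ref{lem:lev} it contains classes of positive level. A holomorphic $2$-form vanishes on a curve, so
\begin{equation}\label{eq:triv}
\lambda\cdot C=0\quad\text{for all }\lambda\in V_\omega\text{ and all complete curves }C\subset X .
\end{equation}
We keep the same letter for the strict transform of a divisor class.

\begin{Proposition}\label{prop:mmp}
Let $\lambda\in V_\omega$ have positive level. There are a finite sequence of flops $\cX\dashrightarrow\cX'$ and a projective birational morphism $f:\cX'\to\cX^\flat$ onto a normal quasi-projective variety with the following properties.
\begin{enumerate}
\item Each flop is an isomorphism over $\e\neq0$. The class $-\lambda$ is relatively ample before the flop, and $\lambda$ is relatively ample after it.
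\item For each complete curve $C\subset\cX'$ we have $\lambda\cdot C\ge0$, with equality if and only if $f$ contracts $C$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By (\ref{eq:pic}) and Lemma \ref{lem:big}, $\lambda$ is the restriction of a big $\Q$-divisor $\Lambda$ on $\ov\cX$. Choose an effective $\Gamma$, $\Q$-linearly equivalent to a small positive multiple of $\Lambda$, such that $(\ov\cX,\Gamma)$ is klt. Since $\Gamma$ is big and $\Delta$ is nef, $\Gamma+m\Delta$ is $\Q$-linearly equivalent to a big klt boundary for every $m\ge0$.

Let $i\Delta$ be Cartier. Take $m>2i(2n+1)$ so large that $M=K_{\ov\cX}+\Gamma+m\Delta$ is big. By \cite{BCHM}, an $M$-minimal model program with scaling ends with a model $\ov\cX'$ on which $M$ is nef.

Every step is $\Delta$-trivial. Indeed, an $M$-negative extremal ray is $(K+\Gamma)$-negative, so it contains a curve $C$ with $-(K+\Gamma)\cdot C\le2(2n+1)$. If $\Delta\cdot C>0$, then $\Delta\cdot C\ge1/i$ and $M\cdot C>0$, a contradiction. Thus $i\Delta$ descends, it stays nef and Cartier, and the argument applies to the next step.

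So the contracted curves have $\Delta\cdot C=0$ and $\Lambda\cdot C<0$. Each lies in $\Delta$ or is disjoint from $\Delta$, and in the second case it lies in the central fiber by (\ref{eq:triv}). Neither $\Delta$ nor $\ov X_0\sim\Delta$ is contracted, because a contracted divisor is negative on the ray. Hence every step is a flip. On the complement of $\Delta$, where the canonical class is trivial, it is an isomorphism or a flop as in (1).

On $\ov\cX'$ the divisor $M+\Delta$ is big, and it is semiample by the base point free theorem. Its contraction contracts exactly the curves with $M\cdot C=\Delta\cdot C=0$. In particular $\cX'=\ov\cX'-\Delta$ is a union of fibers, and the restriction $f$ satisfies (2).
\end{proof}

Restricting $f$ to a general $X_c\simeq X$ and using (\ref{eq:triv}), we obtain the following.

\begin{Theorem}\label{thm:contr}
Let $X$ be an Okamoto--Painlev\'e space of non-fibered type. There is a projective birational morphism $\pi:X\to X^\flat$ onto a normal quasi-projective variety which contracts every complete curve of $X$. \qed
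\end{Theorem}

\begin{Definition}
The exceptional locus of $\pi$ is the {\em Riccati locus}. Its irreducible components of codimension one are the {\em Riccati divisors}.
\end{Definition}

\subsection{Riccati equations}

The next proposition justifies these names.

\begin{Proposition}\label{prop:ric}
A Painlev\'e system $v$ descends to $X^\flat_K$ and preserves each irreducible component of the Riccati locus. For each affine open set $U\subset X_K^\flat$ there are an embedding $\pi^{-1}(U)\subset U\times\BP^l$ and functions $a_{ij}\in\cO(U)$ such that, in affine coordinates $(1=y_0:y_1:\dots:y_l)$,
\begin{equation}\label{eq:ric}
v(y_i)=\sum_ja_{ij}y_j-y_i\sum_ja_{0j}y_j .
\end{equation}
\end{Proposition}

\begin{proof}
The derivation descends because $\pi_*\cO_X=\cO_{X^\flat}$. Since $\pi$ is crepant, the Riccati locus is the preimage of the singular locus of $X^\flat$. In characteristic zero a derivation preserves the singular locus, and also the minimal primes of any ideal that it preserves. This proves the first assertion.

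The obstruction to lifting $v$ to a very ample line bundle on $\pi^{-1}(U)$ lies in $H^1(\pi^{-1}(U),\cO)$. This group vanishes by the Grauert--Riemenschneider theorem. Let $s_0,\dots,s_l$ generate the sections of the bundle over $\cO(U)$. Then $v(s_i)=\sum a_{ij}s_j$, and $y_i=s_i/s_0$ satisfies (\ref{eq:ric}).
\end{proof}

So a solution is recovered from its image in $X^\flat$ by solving a linear system. A symplectic resolution is semismall \cite[Lemma 2.11]{Kal}. Hence the image of a Riccati divisor has dimension $2n-2$, and a general transversal slice to it is a Du Val singularity. The general fiber is then a union of smooth rational curves. After an algebraic extension, the system on a Riccati divisor is therefore a scalar Riccati equation over a system of order $2n-2$.

\section{\bf Invariant divisors}\label{sec:inv}

\begin{Theorem}\label{thm:inv}
Let $v$ be a Painlev\'e system of any order, and let $K\supset\C(B)$ be any algebraically closed differential field. For a prime divisor $Z\subset X_K$ the following are equivalent:
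\begin{enumerate}
\item $Z$ is an invariant divisor;
\item $Z$ has level zero;
\item a general point of $Z$ lies on a complete rational curve in $Z$;
\item $Z$ is a Riccati divisor.
\end{enumerate}
In particular there are finitely many invariant divisors, and they are defined over the algebraic closure of $\C(B)$.
\end{Theorem}

\begin{proof}
Theorem \ref{thm:contr} gives (3)$\Rightarrow$(4), and Proposition \ref{prop:ric} gives (4)$\Rightarrow$(1). Let $\cZ$ be the closure of $Z\times\C^*$ in $\cX$, and put $Z_0=\cZ|_{X_0}$. This effective divisor is non-zero by condition (a).

\smallskip
(1)$\Rightarrow$(2). The derivation $\e^kv$ preserves the ideal of $\cZ$. As $k\ge1$, its reduction modulo $\e$ is the $K$-linear vector field $\Theta$, which therefore preserves the ideal of $Z_0$. On a general fiber $F$, the field $\Theta$ is non-zero and translation invariant. If $Z_0|_F$ were non-zero, it would be ample by (c). An ample divisor on an abelian variety has a finite stabilizer, so $Z_0|_F=0$.

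\smallskip
(2)$\Rightarrow$(3). We may work over $\C$. Since $Z_0$ misses $F$ and $h$ is flat, each component of $Z_0$ maps onto a hypersurface of $A$. Let $\ov\cZ$ be the closure of $\cZ$ in $\ov\cX$. Its restriction to $\ov X_0$ is the closure $\ov Z_0$ of $Z_0$. Using $\ov X_0\sim\Delta$, we get
\begin{equation}\label{eq:num}
\ov\cZ\cdot\Delta^{n+1}\equiv0,\qquad
q:=\ov\cZ{}^2\cdot\Delta^n\cdot L^{n-1}=\ov Z_0^{\,2}\cdot\Delta^{n-1}\cdot L^{n-1}.
\end{equation}
Cut $\ov X_0$ by $n-1$ general members of a multiple of $\Delta$ and $n-1$ general members of a multiple of $L$. We obtain a normal surface fibered over a curve with connected fibers, on which $\ov Z_0$ is supported in fibers. By Zariski's lemma $q\le0$, with equality only if $Z_0$ is the pull-back of a $\Q$-divisor on $A$.

\smallskip
{\em Claim: $q<0$.} Otherwise $Z_0$ has class zero in $H^2(X_0,\Q)$. By (\ref{eq:pic}), a positive multiple of $\cZ$ is the divisor of a regular function $\varphi$ on $\cX$. The restriction $\varphi|_{X_0}$ is non-constant, and it is pulled back from $A$. So $(\varphi,\e)$ is constant on a general fiber $F$, and is a submersion along it. For small $c\ne0$, we can thus move $F$ differentiably to a cycle $F_c$ which lies in a level set of $\varphi$ in $X_c$. The form $\omega^n$ vanishes on this hypersurface, whence
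\[
0=\int_{F_c}\omega^n=c^{nw}(\lev[\omega])^n\,(L^n\cdot F).
\]
This contradicts Lemma \ref{lem:lev} and proves the claim.

\smallskip
Let $\cZ^\nu$ be the normalization of $\ov\cZ$. For $m>0$, a multiple of the class $\gamma_m=L^{n-1}(L+m\Delta)^n$ on $\cZ^\nu$ is represented by a smooth curve which passes through a general point and avoids the singular locus. By subadjunction, $(K_{\ov\cX}+\ov\cZ)|_{\cZ^\nu}-K_{\cZ^\nu}$ is effective. Since $K_{\ov\cX}$ is a multiple of $\Delta$, (\ref{eq:num}) gives
\[
\Delta\cdot\gamma_m=O(m^{n-1}),\qquad K_{\cZ^\nu}\cdot\gamma_m\le q\,m^n+O(m^{n-1}).
\]
For large $m$ we apply the theorem of Miyaoka and Mori (\cite{MM}, \cite[II.5.8]{Kol}) to the nef divisor $\Delta$. It gives a rational curve $C$ through a general point of $\cZ^\nu$ with
\[
\Delta\cdot C\le 4n\,\frac{\Delta\cdot\gamma_m}{-K_{\cZ^\nu}\cdot\gamma_m}=O(1/m).
\]
A fixed multiple of $\Delta$ is Cartier, so $\Delta\cdot C=0$ when $m$ is large. The image of $C$ is then a complete curve in $\cZ$. The function $\e$ is constant on it, so it lies in a copy of $Z$.
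\end{proof}

\section{\bf Classification of the invariant divisors}\label{sec:class}

\subsection{Notation and the result}\label{ss:not}

Let $\Sigma$ be the finite set of prime divisors $E\subset X_0$ such that $H=h(E)$ is a hypersurface and $h^{-1}(H)$ is reducible. We shall see in \S\ref{ss:fib} that a general point of $E$ lies on a unique complete rational curve in $E$, which we call a {\em ruling}. A general ruling meets at most one other ruling of $E$. Let $\ell_E$ be the resulting connected curve, with one or two components. We define $\ell_Z$ in the same way for a Riccati divisor $Z$.

We shall also see that $(-E\cdot\ell_{E'})_{E,E'\in\Sigma}$ is a direct sum of affine Cartan matrices, one for each $H$. Let $R$ be the corresponding system of real roots, with simple roots $\alpha_E$ and Weyl group $W$. The group $W$ acts on $H^2(X_0,\Q)$ by
\[
s_E(x)=x+(x\cdot\ell_E)E ,
\]
and the map $\alpha_E\mapsto[\ell_E]$ is equivariant for the dual action. Through this map, each root has a class in $H_2(X_0,\Q)=H_2(X,\Q)$. Put
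\[
R_\omega=\Bigl\{\alpha\in R\Bigm|\int_\alpha\omega=0\Bigr\}.
\]
Note that $R$ depends only on $h$.

\begin{Theorem}\label{thm:class}
Let $X$ be an Okamoto--Painlev\'e space of non-fibered type. Then $R_\omega$ is a finite root system. There is a bijection $Z\mapsto\alpha_Z$ from the set of Riccati divisors onto a base of $R_\omega$ such that $\alpha_Z$ has class $[\ell_Z]$ and $(-Z\cdot\ell_{Z'})$ is the Cartan matrix of $R_\omega$. The Dynkin diagram of $R_\omega$ is obtained from that of $R$ by deleting at least one vertex in each component.
\end{Theorem}

\subsection{The fibered limit}\label{ss:fib}

By a {\em small model} we mean a normal variety which is projective over $A$ and isomorphic to $X_0$ in codimension one over $A$. The form $\omega^n$ shows that it has terminal singularities and trivial canonical class. The Hamiltonian flows of the linear functions on $A$ give a holomorphic action of $\C^n$ on every small model.

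\begin{Lemma}\label{lem:small}
\begin{enumerate}
\item Let $V\subset X_0$ be an irreducible $\C^n$-invariant subvariety of codimension at least two, with $\dim h(V)\ge n-1$. Then $V$ is not covered by complete rational curves.
\item A small model is isomorphic to $X_0$ over an open set $A^\circ\subset A$ whose complement has codimension at least two.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose linear functions $h_1,\dots,h_{n-1}$ on $A$ whose differentials are independent at a general point of $V$. Their Hamiltonian fields are tangent to $V$ and pairwise orthogonal. Hence $\omega|_V$ has rank at least $2n-2$, and so it is generically non-degenerate.

A general member $C$ of a covering family of complete rational curves is free on a resolution $\tilde V$. Contraction of $\omega$ with the tangent line of $C$ is a section of $\Omega^1_{\tilde V}|_C\otimes\Omega^1_C$, which is a sum of negative line bundles. So $C$ would be tangent to the kernel of $\omega|_V$.

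(2) Let $p$ and $p'$ be the projections from the normalized graph to $X_0$ and to the model. Since $X_0$ is smooth, the exceptional locus of $p$ is a divisor, and this divisor is $p'$-exceptional. So the locus in $X_0$ where the map is not a local isomorphism is the image of the exceptional locus of $p'$. It is $\C^n$-invariant and has codimension at least two. It is covered by complete rational curves, because the fibers of $p'$ are rationally chain connected \cite{HM}. Now apply (1).
\end{proof}

Let $g$ be a projective birational morphism from a small model onto a normal variety. An exceptional divisor $E$ of $g$ is covered by rational curves. So it misses $F$, and by Lemma \ref{lem:small} we may study it on the smooth variety $h^{-1}(A^\circ)$. The argument in (1) shows that a complete rational curve in $E$ through a general point is a leaf of the kernel of $\omega|_E$. So it is unique.

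By semismallness, $V=g(E)$ has codimension two, and a general transversal slice to $V$ is a Du Val singularity. The exceptional divisors over $V$ correspond to the orbits of the monodromy on its Dynkin diagram. A connected component of an orbit has type $A_1$ or $A_2$, and this component is $\ell_E$. In both cases $E\cdot\ell_E=-2$. In particular $E\in\Sigma$, since $h^*H\cdot\ell_E=0$.

\begin{Proposition}\label{prop:cartan}
Every $E\in\Sigma$ is contracted by such a morphism $g$. For each $H$, the matrix $(-E\cdot\ell_{E'})$ indexed by the divisors over $H$ is an indecomposable affine Cartan matrix. If $\delta_H$ is its null root, then $x\cdot\delta_H$ is a fixed positive multiple of $\lev(x)$.
\end{Proposition}

\begin{proof}
Apply Zariski's lemma to the surfaces used in \S\ref{sec:inv}. It gives a covering family of complete curves in $E$ on which $E$ is negative. So for small rational $\tau>0$, the stable base locus of $E+\tau L$ is $E$. The minimal model program over $A$ for a small multiple of $E+\tau L$ terminates \cite{BCHM}, and the only divisor it contracts is $E$. This gives $g$.

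Let $E\ne E'$ lie over $H$. If $E\cap E'$ does not dominate $H$, then $E\cdot\ell_{E'}=E'\cdot\ell_E=0$. Otherwise, by Lemma \ref{lem:small}(1), it has a component which is not a union of rulings of $E$ or of $E'$, and then both numbers are positive. So we have a generalized Cartan matrix. It is indecomposable because the fibers of $h$ are connected. The multiplicities of $h^*H$ give a positive null vector of its transpose, so it is affine \cite[Theorem 4.3]{Kac}.

The divisors over $H$ have degree zero on $\delta_H$, and all other prime divisors have non-negative degree. A rational class $x$ of positive level is the sum of an ample and an effective class on $X_0$, because $A$ is affine. So $x\cdot\delta_H>0$ whenever $\lev(x)>0$. This proves the last assertion.
\end{proof}

The real roots of an affine system lie in finitely many cosets of $\Z\delta_H$. So the hyperplanes $\alpha^\perp$, $\alpha\in R$, are locally finite in the half-space $\lev>0$.

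\subsection{Proof of Theorem \ref{thm:class}}

By local finiteness, we can choose $\lambda\in V_\omega$ of positive level such that
\begin{equation}\label{eq:gen}
R_\omega=\{\alpha\in R\mid\lambda\cdot\alpha=0\}.
\end{equation}
Apply Proposition \ref{prop:mmp} to this $\lambda$.

\begin{Lemma}\label{lem:flop}
The central fiber $X_0'$ of $\cX'$ is a small model. There is $u\in W$ such that, for every divisor class $x$ on $\cX$, the strict transform of $x$ restricts to $u(x|_{X_0})$ on $X_0'$.
\end{Lemma}

\begin{proof}
By induction it suffices to treat one flop $\cX^-\to\cY\leftarrow\cX^+$, assuming that $X_0^-$ is a small model. The flops are small and crepant, so $(\cX^+,X_0^+)$ is plt and $X_0^+$ is normal. By adjunction, $\omega^n$ has order zero along each prime divisor of $X_0^+$. So each such divisor appears on $X_0$. The higher direct images of $\cO_{\cX^-}$ on $\cY$ vanish, so $Y_0$ is normal and \S\ref{ss:fib} applies to $X_0^-\to Y_0$.

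Let $V\subset Y_0$ be the image of a contracted divisor. Cut $\cY$ by $2n-2$ general hyperplanes, and take the germ $\cT$ at a point of $V$. It is a one-parameter smoothing of a Du Val singularity. Its preimage $\cT^-\subset\cX^-$ is a simultaneous resolution, on which $-\lambda$ is relatively ample. Its preimage $\cT^+\subset\cX^+$ is a normal small modification on which $\lambda$ is relatively ample, and this property determines $\cT^+$.

The elementary modification of $\cT^-$ in a $(-2)$-curve $c$ is again a simultaneous resolution. It changes the restriction of a divisor $x$ to the central surface by adding $(x\cdot c)c$ (\cite{BR}, \cite{Re}). A sequence of these modifications realizes the longest element $w_0$ of the Weyl group of the singularity, and it makes $\lambda$ relatively ample. So its result is $\cT^+$. In particular all divisors over $V$ reappear on $X_0^+$, which is therefore a small model.

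The element $w_0$ is fixed by the monodromy. So it is a product of the longest elements attached to the monodromy orbits of vertices \cite[\S1]{Ste}. On the restriction of a global divisor $x$, the longest element of the orbit belonging to $E$ acts by adding $(x\cdot\ell_E)E$. The restrictions of $x$ to $X_0^-$ and to $X_0^+$ differ only along the contracted divisors. So they differ by a product of reflections $s_E$.
\end{proof}

By Lemmas \ref{lem:small} and \ref{lem:flop}, the morphism $\e$ is smooth on $\cX'$ along $h^{-1}(A^\circ)$. By Hartogs' theorem, $\omega$ extends there as a relative symplectic form. The degree of a class $x$ on $\ell_E\subset X_0'$ is $x\cdot u^{-1}\alpha_E$.

Proposition \ref{prop:mmp}(2) gives $\lambda\cdot u^{-1}\alpha_E\ge0$ for all $E\in\Sigma$. Let $I\subset\Sigma$ be the set where equality holds. It omits a vertex of each component, because $\lambda\cdot\delta_H>0$. By (\ref{eq:gen}), the roots $u^{-1}\alpha_E$, $E\in I$, form a base of $R_\omega$, which is therefore finite. Moreover $f|_{X_0'}$ is birational, since $\lambda$ is ample on $F$, and $I$ is the set of its exceptional divisors.

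It remains to show that restriction to $X_0'$ gives a bijection from the exceptional divisors of $f$ onto $I$.

Let $E\in I$, and let $y$ be a general point of $V=f(E)$. Choose functions $g_1,\dots,g_{2n-2}$ on $\cX^\flat$ near $y$ which restrict to coordinates on $V$. The Poisson brackets $\{g_a,g_b\}$ are constant on $f^{-1}(y)$. At a general point of $E$ they form an invertible matrix, because $\omega|_E$ is the pull-back of a symplectic form on $V$. So near $f^{-1}(y)$ the map $(g_1,\dots,g_{2n-2},\e)$ is a family of smooth symplectic surfaces over a polydisc.

Each component $c$ of $f^{-1}(y)$ is a ruling of a divisor in $I$. By (\ref{eq:gen}), the period of $\omega$ over $c$ vanishes on all nearby surfaces. By Lemma \ref{lem:lag}, applied for each value of $(g_a)$, the curve $c$ deforms to all of them. The deformation is unique, since $c^2=-2$. Thus $c$ sweeps out a smooth exceptional divisor transversal to $X_0'$.

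The nearby surfaces contain no other compact curve. Its class would be a combination of the curves $c$ with non-negative degree on each of them. By negative definiteness all its coefficients would be non-positive, which contradicts the existence of an ample class. Hence each $E\in I$ lies in exactly one exceptional divisor of $f$, with multiplicity one.

Conversely, let $\cZ\subset\cX'$ be the exceptional divisor belonging to a Riccati divisor $Z$. Its class is non-zero, since $Z\cdot\ell_Z=-2$. So $\cZ|_{X_0'}$ is non-zero, and it is a sum of members of $I$. Suppose that it contains two of them, $E$ and $E'$. Their rulings both deform to general rulings of $Z$, so they are numerically equivalent in $\cX'$. But the class of $E$ extends to $\cX'$ by (\ref{eq:pic}) and Lemma \ref{lem:flop}, and it is negative on the first ruling and non-negative on the second. Hence $\cZ|_{X_0'}=E$ for a single $E\in I$, and $\ell_E$ deforms to $\ell_Z$. Putting $\alpha_Z=u^{-1}\alpha_E$ completes the proof. \qed

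\section{\bf Non-existence of invariant divisors and first integrals}\label{sec:non}

For a Painlev\'e system, we take $R$ and $R_\omega$ at a very general point of $B$. Theorems \ref{thm:inv} and \ref{thm:class} give the following.

\begin{Corollary}
Over every algebraically closed differential field containing $\C(B)$, a Painlev\'e system has exactly $\operatorname{rank}R_\omega$ invariant divisors. So it has none if and only if $[\omega]$ lies on no reflection hyperplane of $W$. In particular it has none if $h^{-1}(H)$ is irreducible for every irreducible hypersurface $H\subset A$. \qed
\end{Corollary}

Call a solution {\em generic over $K$} if it has transcendence degree $2n$ over $K$.

\begin{Corollary}
Let $v$ be a Painlev\'e system of order $2n$.
\begin{enumerate}
\item Every $\varphi\in K(X)$ with $v(\varphi)=0$ lies in $K$.
\item A solution of transcendence degree $2n-1$ over $K$ lies on a Riccati divisor.
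\item A solution generic over $K$ stays generic over any tower of differential extensions of $K$, each of which is strongly normal or has transcendence degree at most one. In particular it is algebraically independent of all classical functions in the sense of Umemura.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (1), the level sets of $\varphi\notin K$ would give infinitely many invariant divisors. For (2), the Zariski closure of the solution is an invariant divisor.

For (3), we may replace each field by its algebraic closure, and it suffices to treat one extension $K_1/K$. If its transcendence degree is at most one, apply (2) over $K_1$ and note that the Riccati divisors are defined over $K$. If it is strongly normal, take a copy $K_2$ of $K_1$ which is independent over $K$ from $K_1$ and the solution together. Then $K_1K_2$ is generated over $K_2$ by constants. Adjoining them one at a time, we see that the solution is generic over $K_1K_2$.
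\end{proof}

\section{\bf Examples: the Garnier and Schlesinger systems}\label{sec:ex}

\subsection{Statement}

Let $r\ge2$ and $m\ge1$, and assume $\chi:=2g-2+m\ge2$. Take a family over $B$ of curves $C$ of genus $g$ with $m$ marked points, whose Kodaira--Spencer class vanishes nowhere. Put $T=t_1+\dots+t_m$. Fix arbitrary exponents $\kappa^{(i)}_j\in\C$, for $1\le i\le m$ and $0\le j<r$, with $\sum_j\kappa^{(i)}_j=0$. Fix also generic parabolic weights.

Let $X$ be the moduli space of stable parabolic connections of rank $r$ with these exponents and trivial determinant \cite{In}. Its dimension is
\[
2n=2(r^2-1)(g-1)+mr(r-1).
\]
Let $v$ be the isomonodromy vector field.

\begin{Theorem}\label{thm:sch}
\begin{enumerate}
\item The field $v$ is a Painlev\'e system. Its invariant divisors, over any differential field, are exactly the divisors contracted by the Riemann--Hilbert map.
\item Assume that $(r,g,m)\neq(2,0,4),(2,1,2)$. Then $R$ is the sum of $m$ copies of $\tilde A_{r-1}$. The configuration of the invariant divisors has one component of type $A_{k-1}$ for each pole $t_i$ and each class in $\C/\Z$ which contains exactly $k\ge2$ of the exponents at $t_i$. It has no other components.
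\end{enumerate}
\end{Theorem}

\subsection{Proof of (1)}

Let $\cX$ be the moduli space of stable parabolic $\e$-connections with trivial determinant and exponents $\e\kappa^{(i)}_j$ (see \cite{Al}, \cite{IK}). The group $\C^*$ acts by scaling. The trace-free deformation complex is self-dual and has $\mathbf H^0=0$ by stability. So $\e$ is smooth, and Serre duality gives a relative symplectic form of weight $1$, as in \cite{In}. The same holds when the exponents vary. Limits as $s\to0$ exist by Simpson's construction (\cite{Si2}; see \cite{CFW} for the parabolic case). This gives (a).

The space $X_0$ parametrizes strongly parabolic Higgs bundles. Its Hitchin map to
\[
A=\bigoplus_{k=2}^rH^0\bigl(K_C^k((k-1)T)\bigr)\simeq\C^n
\]
is proper \cite{Yo} and Lagrangian \cite{LM}. The fiber $N$ is projective and $\C^*$-invariant, and $\omega$ has non-zero weight, so $N$ is isotropic. Hence all fibers have dimension $n$, and $h$ is flat.

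For $a\in A$, let $S_a$ be the spectral curve
\[
y^r+a_2y^{r-2}+\dots+a_r=0
\]
in the total space of $K_C(T)$. Here $a_k$ is regarded as a section of $K_C(T)^k$ vanishing on $T$. The bundles $K_C^k((k-1)T)$ have degree $2g-2+(k-1)\chi\ge2g$, so they have no base points. Hence a general $S_a$ is smooth, and it is totally ramified over $T$. The flags are then determined by the Higgs field, and $F$ is a translate of the connected Prym variety \cite{BNR}. This gives (b).

For (c), let $\hat X_0$ be the moduli space of degree zero with no condition on trace and determinant. Its Hitchin base $\hat A=H^0(K_C)\oplus A$ has dimension $\gamma=n+g$. This is also the genus of a smooth spectral curve $S$. The map $(b_k)\mapsto\sum b_ky^{r-k}$ identifies $\hat A$ with $H^0(K_S)$. Using the point of $S$ over $t_1$, we identify the Hitchin fiber with $\Pic^\gamma(S)$.

Let $\mathcal I$ be the family of the varieties $\Sym^\gamma S$ for smooth $S$. It is birational to $\hat X_0$. Let $\mathcal I^\circ\subset\mathcal I$ be the open set of reduced non-special divisors lying over $C-T$. Such a divisor imposes independent conditions on $\hat A$, so it determines $S$. Thus $\mathcal I^\circ$ is an open subset of $\Sym^\gamma T^*(C-T)$.

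Now $\Sym^\gamma C$ is a projective bundle over $\Pic^\gamma(C)$. So the general fiber of $\det:\hat X_0\to\Pic^0(C)$ is rational. All fibers are isomorphic to $X_0\times H^0(K_C)$, so $X_0$ is unirational.

Further, every $\Q$-divisor class on $\mathcal I^\circ$ comes from $\Sym^\gamma C$. The complement of $\mathcal I^\circ$ in $\Sym^\gamma S$ consists of the diagonal, the divisors $p+\Sym^{\gamma-1}S$ for $p$ over $T$, and the locus of special divisors. The first two kinds push forward to multiples of the theta class of $\Pic^\gamma(S)$, and the last is contracted. So on a general Hitchin fiber, every divisor of $\hat X_0$ is numerically a multiple of the theta class plus a pull-back from $\Pic(C)$. On $F$ it is a multiple of the theta class. Finally, the sum of the translates of a divisor of $X_0$ under $\Pic^0(C)[r]$ is the restriction of a divisor of $\hat X_0$, and all these translates have the same class on $F$. This gives (c).

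Without the condition on the determinant, the Riemann--Hilbert map is a proper bimeromorphic map onto an affine variety, for all exponents \cite[Theorem 2.2]{In}. That moduli space is covered by the twists of $X$ by connections of rank one. So $X$ is of non-fibered type, and the Riemann--Hilbert map contracts exactly its complete curves.

Let $(\mu_{ab})$ be a cocycle for the Kodaira--Spencer class $\mu\in H^1(\Theta_C(-T))$. The isomonodromic deformation of an $\e$-connection $\nabla$ is obtained by gluing trivial deformations by means of $\e^{-1}\nabla_{\mu_{ab}}$. So $\e v$ is regular, and its value at a Higgs field $\phi$ is the class of $(\phi(\mu_{ab}),0)$ (cf. \cite{Ch}, \cite{Wo}). This deformation does not change the characteristic polynomial. Its symplectic pairing with the Euler field is $\pm\langle\mu,\tr\phi^2\rangle$. The differential $\tr\phi^2$ is an arbitrary element of $H^0(K_C^2(T))$, which is the dual of $H^1(\Theta_C(-T))$. Hence $\Theta\neq0$, and (1) follows from Theorem \ref{thm:inv}. \qed

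\subsection{Proof of (2)}

The assumption means that $(r-1)\chi\ge3$. So $K_C^r((r-1)T)$ is very ample, and its sections vanishing at $t_i$ define $m$ distinct hyperplanes $H_i\subset A$.

\smallskip
{\em Step 1. No other hypersurface contributes to $\Sigma$.} In rank $r$ we have $\dim\hat A=1+r(g-1)+\chi r(r-1)/2$. Hence the polynomials which factor into degrees $r_1$ and $r_2$ have codimension $r_1r_2\chi-1\ge2$ in $A$. So over a general point of an irreducible hypersurface other than the $H_i$, the curve $S_a$ is integral, and it is smooth and totally ramified over $T$. The fiber of $h$ is its compactified Prym variety. Line bundles are dense in it \cite{AIK}, and the Prym variety is connected by the total ramification \cite{HP}. So the fiber is irreducible.

\smallskip
{\em Step 2. The divisors over $H_i$.} Let $x$ be a local coordinate at $t_i$. The parabolic structure is a chain of lattices $\Lambda_j\supset\Lambda_{j+1}$, $j\in\Z$, with $\Lambda_{j+r}=x\Lambda_j$, with lines $P_j=\Lambda_j/\Lambda_{j+1}$, and with $y\Lambda_j\subset\Lambda_{j+1}$. Multiplication by $y$ induces maps $\sigma_j:P_j\to P_{j+1}$ for $j\in\Z/r$. Their product is the value of $-a_r/x$ at $t_i$. So $h^{-1}(H_i)$ is the union of the sets $E_j=\{\sigma_j=0\}$.

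Let $a\in H_i$ be general. By Bertini's theorem $S_a$ is smooth away from $x=y=0$. There its equation has quadratic part $x(by+cx)$ if $r\ge3$, and $y^2+cx^2$ if $r=2$, with $b,c\ne0$. So this point is a node, and $x$ has orders $1$ and $r-1$ on its two branches. Let $\mathfrak m$ be its maximal ideal.

The condition $\sigma_j=0$ says that $\mathfrak m\Lambda_j\subset\Lambda_{j+2}$. This holds if and only if $\Lambda_j$ is a module over the normalization and $\Lambda_{j+2}=\mathfrak m\Lambda_j$. In that case $\Lambda_{j+2}/\Lambda_{j+r}$ is a cyclic module on one branch, so the lattices in between are determined. The lattice $\Lambda_{j+1}$ is arbitrary.

Thus the fiber of $E_j$ is a disjoint union of lines $\ell_j$, parametrized by a translate of the Prym variety of the normalization of $S_a$. This normalization has a point of ramification index $r-1$, and it is ramified over $C$ also when $r=2$. So it factors through no non-trivial \'etale cover of $C$, and its Prym variety is connected. Hence $E_j$ is irreducible and $\ell_{E_j}=\ell_j$.

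On $\ell_j$, the bundles $P_j$ and $P_{j+1}$ have degrees $1$ and $-1$, and the others have degree $0$. Since $\sigma_j$ is a section of $P_{j+1}\otimes P_j^{-1}$ and $E_j\cdot\ell_j=-2$, it vanishes simply along $E_j$. These degrees show that the $E_j$ are distinct and that $(-E_j\cdot\ell_k)$ is the Cartan matrix of $\tilde A_{r-1}$.

\smallskip
{\em Step 3. The periods.} Let $\e$ and the trace-free exponents $\nu$ of the $\e$-connection vary independently. At $t_i$ put $\nu_{j+r}=\nu_j+\e$, so that $\nu_j$ is the residue on $P_j$. The differences $d_j=\nu_{j+1}-\nu_j$, $j\in\Z/r$, are independent linear forms with sum $\e$.

The period $p_j=\int_{\ell_j}\omega$ is holomorphic near $(\e,\nu)=0$ and homogeneous of degree one. So it is linear. Over the hyperplane $d_j=0$, the section $\sigma_j$ extends, as the residue minus $\nu_j$ acting on $\Lambda_j/\Lambda_{j+2}$. Its zero locus meets all nearby fibers. On this locus $\Lambda_{j+1}$ can be varied freely, so $\ell_j$ deforms to a holomorphic curve and $p_j=0$. Hence $p_j=c_jd_j$ for a constant $c_j$.

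By Lemma \ref{lem:lev} and Proposition \ref{prop:cartan}, $\sum_jc_jd_j\ne0$ whenever $\sum_jd_j\ne0$. So the $c_j$ are equal and non-zero. The periods on $X$ of the real roots attached to $t_i$ are therefore a fixed non-zero multiple of the numbers
\[
\kappa^{(i)}_j-\kappa^{(i)}_k+l\qquad(j\ne k,\ l\in\Z).
\]
Now (2) follows from Theorems \ref{thm:inv} and \ref{thm:class}. \qed

\begin{Example}[Garnier systems]
Let $r=2$, $g=0$ and $m=n+3\ge5$. Along any non-constant algebraic curve of times, the Garnier system has one invariant divisor for each pole whose exponent difference is an integer, and no others.
\end{Example}

\begin{Example}[$P_{VI}$]
For $(r,g,m)=(2,0,4)$, the fiber $N$ has Kodaira type $I_0^*$, so $R=\tilde D_4$. Its non-empty proper subdiagrams are $D_4$, $4A_1$, $A_3$, $3A_1$, $A_2$, $2A_1$ and $A_1$. This is the list for $P_{VI}$ in \cite{ST}.
\end{Example}

\appendix

\section{\bf Two lemmas}\label{sec:app}

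The first lemma is due to Voisin \cite{Vo} for compact symplectic manifolds. We include a proof because our manifolds are open.

\begin{Lemma}\label{lem:lag}
Let $T_\e$ be a smooth family of holomorphic symplectic manifolds over a disc, and let $F\subset T_0$ be a compact K\"ahler Lagrangian submanifold. Assume that the periods of $\omega_\e$ over the $2$-cycles of $F$, transported to $T_\e$, vanish for all small $\e$. Then $F$ deforms to $T_\e$ for all small $\e$.
\end{Lemma}

\begin{proof}
By Artin approximation on the relative Douady space, it suffices to lift $F$ to all orders. Suppose that $F$ has a Lagrangian lift modulo $\e^k$. Local Lagrangian lifts modulo $\e^{k+1}$ exist by the Poincar\'e lemma, and they form a torsor under the sheaf $\cO_F/\C$ of closed $1$-forms. So the obstruction lies in $H^1(F,\cO_F/\C)$. This group injects into $H^2(F,\C)$, because $F$ is K\"ahler.

On a good cover write $\omega=d\theta_a$ and $\theta_a-\theta_b=df_{ab}$. By the hypothesis we may take $(f_{ab})$ to be a cocycle. Choose local Lagrangian lifts $F_a$, and write $\theta_a|_{F_a}=dg_a$. On overlaps $F_b=\psi_{ab}(F_a)$, where $\psi_{ab}=1+\e^k\xi_{ab}$ and $(\iota_{\xi_{ab}}\omega)|_F=du_{ab}$. The image of the obstruction in $H^2(F,\C)$ is the \v Cech coboundary of $(u_{ab})$.

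By Cartan's formula, the function
\[
e_{ab}=g_a-f_{ab}-\psi_{ab}^*g_b+\e^k\bigl(u_{ab}+\theta_b(\xi_{ab})\bigr)
\]
on $F_a$ has zero differential, so it lies in $\C[\e]/(\e^{k+1})$. Since $\xi_{ab}+\xi_{bc}-\xi_{ac}$ is tangent to $F$, the coboundary of $(e_{ab})$ is $\e^k$ times that of $(u_{ab})$. Taking the coefficient of $\e^k$, we see that the obstruction vanishes.
\end{proof}

\begin{Lemma}\label{lem:big}
If a $\Q$-divisor $\Lambda$ on $\ov\cX$ has positive level, then $\Lambda+m\Delta$ is big for large $m$.
\end{Lemma}

\begin{proof}
The divisors $\ov X_c$ move in a pencil and are linearly equivalent to $\Delta$. So it suffices to prove bigness on a very general $\ov X_c$. They form a flat family, and $h^0-h^1$ is lower semicontinuous. So it suffices to find $m$ such that $h^0-h^1$ of $k(\Lambda+m\Delta)$ on $\ov X_0$ is at least a positive multiple of $k^{2n}$, for large divisible $k$. As $\ov X_0$ has rational singularities, we may compute on a resolution $Y$ which is an isomorphism over $X_0$.

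Let $\beta$ be a form in the class of $\Delta$, pulled back by $\bar h$ from a multiple of a Fubini--Study form. Let $\theta$ be a smooth form in the class of $\Lambda$. By Demailly's Morse inequalities \cite{De}, we need
\[
J_m=\int_{Y(\le1)}(\theta+m\beta)^{2n}>0,
\]
where $Y(\le1)$ is the set on which $\theta+m\beta$ is non-degenerate with at most one negative eigenvalue. Since $\beta^{n+1}=0$, dominated convergence gives
\[
\lim_{m\to\infty}m^{-n}J_m=\binom{2n}{n}\int_{a\in A}\Bigl(\int_{F_a(\le1)}\theta^n\Bigr)\beta^n .
\]
Here $F_a$ runs over the smooth fibers, and $F_a(\le1)$ is defined by $\theta|_{F_a}$.

Fix a form $\theta_0$ in the class of $\Lambda$, and a K\"ahler form $\eta$ on $Y$ with $-\eta\le\theta_0\le\eta$. The class $\Lambda$ is ample on the smooth fibers. So over their locus there is a smooth function $\varphi$ such that $\theta_1=\theta_0+dd^c\varphi$ is positive on them. Take $\theta=\theta_0+dd^c(\rho\varphi)$, where $0\le\rho\le1$ is a cut-off function with compact support in the set of regular values of $h$.

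On $F_a$ we have $\theta=(1-\rho)\theta_0+\rho\theta_1$. Where $\rho(a)=1$, the inner integral equals $\Lambda^n\cdot F>0$. Everywhere, its absolute value is at most $\int_{F_a}(\eta+\theta_1)^n$, which does not depend on $a$ or $\rho$. So the limit is positive if $\rho=1$ outside a set of sufficiently small $\beta^n$-measure.
\end{proof}

\end{document}
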